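\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\large EXCITED STATES OF NONLINEAR SCHR\"ODINGER EQUATIONS\\
WITH ARBITRARY FINITE-ENERGY RADIATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
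\end{center}

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a potential that has two bound states, none of whose harmonics lies exactly at the bottom of the continuous spectrum. For every small excited state and every free wave in $H^1$, we construct a solution asymptotic to their sum. The wave need not be small or localized, and no Fermi golden rule is assumed. The proof combines an existence criterion, valid for bound states of any size, with a dichotomy: either the golden rule holds at some finite order, or there is an analytic manifold of quasi-periodic solutions. For any number of bound states, the criterion shows that every final state in the classification of Cuccagna and Maeda occurs.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\partial_t\psi=H\psi+N(\psi),\qquad H=-\Delta+V,\quad N(\psi)=\lambda|\psi|^2\psi,
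\end{equation}
on $\R^3$, with $V$ and $\lambda\ne0$ real. We write $(f,g)=\int\bar fg$. Solutions are understood to be continuous in $H^1$. They conserve
\[
\cM(\psi)=\tfrac12\|\psi\|_2^2,\qquad
\cH(\psi)=\tfrac12(\psi,H\psi)+\tfrac\lambda4\|\psi\|_4^4 .
\]
A \emph{bound state} is a nonzero $Q\in H^1$ with $HQ+N(Q)=EQ$ for some $E<0$. From a simple eigenvalue $e_m$ of $H$, with real normalized eigenfunction $\phi_m$, there bifurcates a unique branch
\[
Q_{m,n}=n\phi_m+O(n^3),\qquad E=e_m+O(n^2),\qquad n=(\phi_m,Q_{m,n})>0 .
\]
These are \emph{excited states} unless $e_m$ is the lowest eigenvalue $e_0$. We ask which free waves can accompany them. Let us say that $Q$ \emph{admits} $\xi\in H^1$ if there are a solution $\psi$ on a half-line $[t_0,\infty)$ and a real function $\theta$ such that
\begin{equation}\label{admit}
\lim_{t\to\infty}\|\psi(t)-e^{i\theta(t)}Q-e^{it\Delta}\xi\|_{H^1}=0 .
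\end{equation}

Tsai and Yau \cite{TY} constructed solutions converging to $Q_{1,n}$ when $H$ has two eigenvalues. They prescribe the radiation through the linearized flow. Its datum must lie in $H^2\cap W^{2,1}$ and be small in terms of $n$. In the resonant case $e_0<2e_1$ they also assume the Fermi golden rule. Gustafson and Phan \cite{GP} extended the construction to a degenerate eigenvalue. When $H$ has one eigenvalue, so that there is no small excited state, Gustafson, Nakanishi and Tsai \cite{GNT} showed that small ground states admit all small $\xi\in H^1$.

In the opposite direction, small solutions are known to split into one bound state and a free wave, under golden rule conditions. See \cite{TY2,SW,NPT} for localized data and Cuccagna and Maeda \cite{CM1,CM2} for $H^1$ data. The $H^1$ classification does not say which pairs $(Q,\xi)$ occur. Stable and center-stable manifolds have been constructed for solitons with one exponentially unstable direction, for instance in \cite{S,NS,N2}. The unstable directions of our excited states may be neutral at the linear level.

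We make the following assumptions on $V$.

\medskip\noindent{\bf Assumption A0}: $H$ has exactly two eigenvalues $e_0<e_1<0$, both simple.

\medskip\noindent{\bf Assumption A1}: $|\partial^\gamma V(x)|\le C\jb x^{-5-\sigma}$ for $|\gamma|\le2$ and some $\sigma>0$, and $0$ is neither an eigenvalue nor a resonance of $H$.

\begin{theorem}\label{main}
Assume A0, A1 and
\begin{equation}\label{NT}
ke_0\ne(k+1)e_1,\qquad k=1,2,\dots
\end{equation}
There is $n_0>0$ such that, for every $n\in(0,n_0]$, the excited state $Q_{1,n}$ admits every $\xi\in H^1(\R^3)$.
\end{theorem}

The class of $\xi$ is the largest for which \eqref{admit} makes sense. Condition \eqref{NT} is automatic in the resonant case. If $\lambda>0$, or if $\xi$ is small, the conservation laws extend the solution to all times.

The theorem rests on a criterion that does not require $Q$ to be small. Let $\cO=\{e^{i\theta}Q:\theta\in\R\}$, and let $d(u)$ be the $H^1$ distance from $u$ to $\cO$. On the real space $X=\{v\in H^1:(Q,v)=0\}$, the Hessian of $\cH-E\cM$ at $Q$ is a compact perturbation of $\|\nabla v\|_2^2+|E|\|v\|_2^2$. We call $Q$ \emph{nondegenerate} if this form has no kernel. Then $X=X_-\oplus X_+$, orthogonally for the form, where $\dim X_-<\infty$ and the form is negative definite on $X_-$ and coercive on $X_+$. For $u$ near $\cO$, let $\pi(u)$ be the $X_-$ component of $e^{-i\arg(Q,u)}u$ in $H^1=\C Q\oplus X_-\oplus X_+$.

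A solution $u$ on $\R$, bounded in $H^1$, is \emph{nonradiating} if $e^{-it\Delta}u(t)\wto0$ both as $t\to\infty$ and as $t\to-\infty$. We call $Q$ \emph{isolated} if, for some $\delta>0$, every nonradiating solution with
\[
\sup_t d(u(t))\le\delta,\qquad \cM(u)\le\cM(Q),\qquad \cH(u)\le\cH(Q)
\]
takes its values in $\cO$.

\begin{theorem}\label{crit}
Assume A1. A nondegenerate isolated bound state admits every $\xi\in H^1$. Moreover, given $\xi$, for all large $t_0$ and all small $\beta\in X_-$ the solution can be chosen with $\pi(\psi(t_0)-e^{it_0\Delta}\xi)=\beta$.
\end{theorem}

For small $n$, comparison with $H-e_m$ on $\phi_m^\perp$ shows that $Q_{m,n}$ is nondegenerate, with $\dim X_-=2m$ if the eigenvalues are simple. Isolation is the real issue. With two eigenvalues we construct an \emph{analytic} family of approximate quasi-periodic solutions, such that the first nonzero Taylor coefficient of the error must radiate. If there is such a coefficient, $Q_{1,n}$ is isolated. If there is none, the family consists of exact solutions, and we can solve backward from infinity along it. Analyticity matters because an $H^1$ wave has no decay rate, so an error that merely vanished to infinite order could not be neglected.

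In the appendix we deduce a converse to the classification in \cite{CM2}, under the hypotheses of that paper.

\begin{theorem}\label{many}
Let $V$ be a Schwartz function satisfying A1. Suppose that the eigenvalues $e_0<\dots<e_{J-1}$ of $H$, $J\ge2$, are simple and linearly independent over $\Z$, and that the golden rule \eqref{FGR} holds. Then for all $m$ and all small $n$, the state $Q_{m,n}$ admits every $\xi\in H^1$, with $2m$ free real parameters as in Theorem \ref{crit}.
\end{theorem}

We have not been able to remove \eqref{NT}, nor the golden rule when $J\ge3$. At the ratios excluded by \eqref{NT} with $k\ge2$, small localized radiation is covered by \cite{TY}. That paper also gives a rate of convergence, which we do not claim for $H^1$ radiation.

Several of our tools come from earlier work. Weak limits of backward solutions are used in \cite{N1,GNT}, topological shooting in \cite{CMM}, no-return arguments in \cite{NS}, and the two-sided Duhamel formula for nonradiating waves in \cite{T}. The role of the golden rule as an obstruction to quasi-periodic solutions goes back to Sigal \cite{Si}. The form of our series is that of Maeda \cite{M} for the discrete equation, and of the finite-order refined profile of \cite{CM2}. To make it converge in the continuum we use the Green's functions of Faddeev \cite{F} and Sylvester and Uhlmann \cite{SU}.

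\section{Linear analysis for the harmonics}

Under A1, $H$ has no positive eigenvalue. Its wave operators are complete and bounded on $W^{1,p}$ and $L^p$ \cite{Y}. Hence $e^{-itH}P_c$, where $P_c$ is the projection on the continuous spectrum, obeys the free dispersive estimates. It also obeys the endpoint Strichartz estimates \cite{KT} with one derivative. With $Y=L^4+L^8$ and $Y'=L^{4/3}\cap L^{8/7}$ we have
\begin{equation}\label{disp}
\|e^{-itH}P_c\|_{Y'\to Y}\le C\kappa(t),\qquad
\kappa(t)=\min(|t|^{-3/4},|t|^{-9/8})\in L^1(\R).
\end{equation}
For $\Om>0$ define
\[
\cE(\Om)=\int_\R e^{it(H-\Om)}P_c\,dt=2\pi\delta(H-\Om):\ Y'\to Y .
\]
Then $(H-\Om)\cE(\Om)=0$, and $\cE(\Om)(H-\Om)y=0$ for exponentially decaying $y\in H^2$. The second fact has a converse.

\begin{proposition}\label{rellich}
Assume A1. Let $\Om,b>0$. Suppose that $e^{t|x|}f\in L^2$ for all $t<b$ and that $\cE(\Om)f=0$. Then $f=(H-\Om)y$, where $e^{t\jb x}y\in H^2$ for all $t<b$.
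\end{proposition}

Now assume also A0 and \eqref{NT}. For $\om=(\om_0,\om_1)\in\C^2$ near $e=(e_0,e_1)$ and $k\in\Z$, put
\[
\Om_k=\Om_k(\om)=(k+1)\om_1-k\om_0,\qquad \Om_k^0=\Om_k(e).
\]
Then $|\Om_k^0|\ge c\jb k$, and $\Om_k^0>0$ only for $k\ge1$. Given $a>0$, we use weights that depend on $\om$:
\[
\alpha=\Re\sqrt{a^2-(\om_1-\om_0)+(e_1-e_0)},\qquad
m_{k,j}(x)=e^{\alpha(\sqrt{|k|}+j)|x|}.
\]
Let $\Pi_0$ and $\Pi_{-1}$ be the orthogonal projections on $\phi_1^\perp$ and $\phi_0^\perp$, and let $\Pi_k=1$ for all other $k$.

\begin{proposition}\label{left}
There are $a,\eta,C>0$ and operators $K_k(\om)$, for $k\in\Z$ and $|\om-e|<\eta$, with the following properties.

(1) Uniformly in $k$ and $\om$,
\[
\|m_{k,1}K_kf\|_\infty+\jb k^{-C}\sum_{|\gamma|\le2}\|m_{k,1}\partial^\gamma K_kf\|_2\le C\|m_{k,5/2}f\|_2 .
\]

(2) Near any $\om'$, each $K_k$ is holomorphic as an operator between the spaces in (1) with weights frozen at $\om'$. For real $\om$ it preserves real functions.

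(3) If $\Om_k^0<0$, then $K_k=(H-\Om_k)^{-1}\Pi_k$.

(4) If $\Om_k^0>0$, then $K_k(H-\Om_k)y=y$ whenever $m_{k,5/2}\partial^\gamma y\in L^2$ for $|\gamma|\le2$.
\end{proposition}

\subsection{Proof of Proposition \ref{rellich}}

Write $L^2_s=\jb x^{-s}L^2$. By hypothesis $y=(H-\Om\mp i0)^{-1}f\in L^2_{-1}$ does not depend on the sign. Thus $y=(-\Delta-\Om\mp i0)^{-1}h$ for both signs, with $h=f-Vy\in L^2_4$. So $\hat h$ vanishes on the sphere of radius $\sqrt\Om$. By Agmon's theorem \cite[Theorem IX.41]{RS}, $h\in L^2_s$ with $s>1/2$ then implies $y\in L^2_{s-2}$. Iterating, $y\in L^2_s$ for all $s$. By the equation the same holds for its derivatives of order at most two.

We use the Carleman inequality \cite[Proposition 14.7.1]{H}
\[
2\Om j\int|v|^2|x|^j\le\int|(\Delta+\Om)v|^2|x|^{j+2},\qquad v\in C_c^\infty(\R^3\setminus\{0\}),\quad j>0 .
\]
By density it applies to $v=\chi y$, where $\chi$ is smooth, equals $1$ near infinity, and vanishes on a ball outside which $2|x|^2V^2\le\Om$. For $j\ge1$ we get
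\[
\Om\int|v|^2|x|^j\le2\int|(H-\Om)v|^2|x|^{j+2}.
\]
Multiply by $(2t)^j/j!$ and sum over $j$. Since $(H-\Om)v=f$ near infinity, $e^{t|x|}y\in L^2$ for $t<b$. Elliptic regularity finishes the proof. \qed

\subsection{Proof of Proposition \ref{left}}

\emph{Negative frequencies.} If $\Om_k^0<0$, then $\Re\sqrt{-\Om_k}\ge c\jb k^{1/2}$, with $c$ independent of $a$. For small $a$, the kernel of $(-\Delta-\Om_k)^{-1}$ conjugated by $m_{k,1}$ is therefore bounded by $|x-y|^{-1}e^{-c\jb k^{1/2}|x-y|/2}$. Its norm is $O(\jb k^{-1})$ on $L^2$ and $O(1)$ from $L^2$ to $L^\infty$. A Neumann series and elliptic regularity give (1) and (2) for all $k$ outside a finite set independent of $a$.

For $k$ in that set we use the Combes--Thomas argument: $e^{t\jb x}He^{-t\jb x}-H$ is $O(t)$ from $H^2$ to $L^2$, so the resolvent is bounded in the weighted spaces when $a$ is small. For $k=0,-1$ we combine this with Cauchy's formula on a circle around the eigenvalue. We now fix $a$, so small that also $e^{4a|x|}\phi_j\in L^\infty$. Constants below may depend on $a$.

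\emph{Positive frequencies: one direction.} If $\Om_k^0>0$, put
\[
R^2=\Om_k^0+a^2(\sqrt k+2)^2,\qquad \tau=\sqrt{R^2-\Om_k}.
\]
The radius $R>0$ does not depend on $\om$, and this will give holomorphy. We have
\[
\tau^2=\big(a^2-(\om_1-\om_0)+(e_1-e_0)\big)(\sqrt k+2)^2+O(\eta\sqrt k).
\]
So for small $\eta$,
\begin{equation}\label{tau}
|\Re\tau-\alpha(\sqrt k+2)|\le a/10,\qquad c\sqrt k\le\Re\tau\le R\le C\sqrt k .
\end{equation}
For $\nu\in S^2$ let $P_\nu=e^{\tau\nu\cdot x}(-\Delta-\Om_k)e^{-\tau\nu\cdot x}$. Put $s=\nu\cdot x$ and take the Fourier transform in the orthogonal variables, with dual variable $p\in\R^2$. Then $P_\nu$ becomes $-(\partial_s-\tau)^2+\ell^2$, where $\ell^2=\tau^2+|p|^2-R^2$ and $\Re\ell\ge0$. A fundamental solution is
\[
\Gamma(s,p)=
\begin{cases}
e^{\tau s-\ell|s|}/(2\ell),&|p|>R,\\
1_{\{s<0\}}\,e^{\tau s}\sinh(\ell s)/\ell,&|p|<R .
\end{cases}
\]
It is holomorphic in $\om$, and real for real $\om$.

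Since $2(\Re\ell)^2=|\ell^2|+\Re\ell^2$ is nondecreasing in $|p|$, we have $\Re\ell\ge\Re\tau$ in the first case and $\Re\ell\le\Re\tau$ in the second. Hence $|\Gamma|\le1/|\ell|$. If $|\ell|\le\Re\tau/2$, we use instead $|\Gamma|\le|s|e^{-|s|\Re\tau/2}$. If $|p|\ge CR$, then $|\Gamma|\le|p|^{-1}e^{-|p||s|/2}$. Together these give
\[
|\Gamma|\le Ck^{-1/2},\qquad \|\Gamma(s,\cdot)\|_{L^2(\R^2)}\le C(1+|s|^{-1/4}).
\]
Let $T_\nu$ be the corresponding convolution operator. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{Tnu}
\sqrt k\,\|\jb x^{-1}T_\nu f\|_2+\|T_\nu f\|_\infty\le C\|\jb xf\|_2 .
\end{equation}
Also $P_\nu T_\nu=1$ on $L^2_1$, and by density $T_\nu P_\nu=1$ on $\jb x^{-1}H^2$.

If $U$ is real and $k^{-1/2}\|\jb x^2U\|_\infty$ is small, then $T_\nu^U=T_\nu(1+UT_\nu)^{-1}$ satisfies \eqref{Tnu}. It inverts $P_\nu+U$ in the same two senses.

\emph{Averaging over directions.} Set
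\[
K^Uf(x)=\int_{S^2}\chi(x,\nu)e^{-\tau\nu\cdot x}\,T^U_\nu\big(e^{\tau\nu\cdot(\,\cdot\,)}f\big)(x)\,d\nu,\qquad
\chi(x,\nu)=\frac{e^{2R\nu\cdot x}}{\int_{S^2}e^{2R\nu'\cdot x}d\nu'} .
\]
As $\int\chi\,d\nu=1$, this is a left inverse of $-\Delta+U-\Om_k$ on the class in (4). For $t=\Re\tau$,
\[
\int_{S^2}\chi e^{-t\nu\cdot x}d\nu=\frac{2R}{2R-t}\,\frac{\sinh((2R-t)|x|)}{\sinh(2R|x|)}\le2e^{-t|x|}.
\]
Thus $\|e^{t|x|}K^Uf\|_\infty\le C\|\jb xe^{t|x|}f\|_2$.

The derivatives of $\chi e^{-\tau\nu\cdot x}$ of order at most two are $O(k^C\jb xe^{-t|x|})$. By interior regularity, the $H^2$ norm of $T_\nu^Uh$ on any unit ball is at most $Ck^C\|\jb xh\|_2$. In view of \eqref{tau}, $K^U$ satisfies (1), with room to spare in both exponents. This room and the holomorphy of $\Gamma$ give (2). For large $k$ we may take $U=V$ and $K_k=K^V$.

\emph{The remaining $k$.} Finitely many $k$ are left. For each of them take $U=V1_{\{|x|>L\}}$ with $L$ large, and let $V_1=V-U$. On $W=e^{-a(\sqrt k+3/2)\jb x}H^2$ the operator $B=1+K^U(e)V_1$ is a compact perturbation of the identity.

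Let $y_i$ be a real basis of $\ker B$, and let $\varphi_i$ be a real basis of a complement of the range of $B$. The functions $(H-\Om_k^0)y_i$ are independent, because $\Om_k^0$ is not an eigenvalue. Choose real $\chi_i\in C_c^\infty$ dual to them, and put $Sf=\sum(\chi_i,f)\varphi_i$. Consider
\[
A(\om)=1+K^U(\om)V_1+S(H-\Om_k)
\]
on $W$. If $A(e)y=0$, then $By=0$ and $S(H-\Om_k^0)y=0$, so $y=0$. Hence $A(\om)$ is invertible after reducing $\eta$. For $y$ as in (4), we have $(K^U+S)(H-\Om_k)y=Ay$. So $K_k=A^{-1}(K^U+S)$ has all the required properties. \qed

\section{Profiles and nonradiating solutions}

Suppose that $H$ has $J$ eigenvalues, all simple. Let $\cW=e^{-b\jb x}H^2$ for some small $b>0$. A \emph{profile} consists of a smooth map $\Psi$ from a ball about $0\in\C^J$ to $\cW$, and of real functions $\om_j$ of $(|z_l|^2)_l$, such that
\[
\Psi(0)=0,\qquad D\Psi(z)\zeta=\sum\zeta_j\phi_j+O(|z|^2|\zeta|),\qquad \om_j=e_j+O(|z|^2).
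\]
With $\Lambda(z)=(-i\om_jz_j)_j$, its \emph{residual} is
\[
\cR(z)=H\Psi(z)+N(\Psi(z))-iD\Psi(z)\Lambda(z).
\]

By the inverse function theorem, every small $u\in H^1$ is uniquely of the form $\Psi(z)+r$ with $z$ small and $r=P_cr$. Suppose that $i\partial_tu=Hu+N(u)+g$, and put $\rho=\dot z-\Lambda(z)$. Then
\[
i\partial_tr+iD\Psi(z)\rho=Hr+F,\qquad F=\cR(z)+N(u)-N(\Psi(z))+g .
\]
Projecting on the discrete and the continuous spectrum, we obtain, for any $p\in[1,\infty]$,
\begin{equation}\label{req}
|\rho|\le C\|F\|_p,\qquad i\partial_tr=Hr+P_c(F+\tilde F),\qquad \|\tilde F\|_\cW\le C|z|^2|\rho| .
\end{equation}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $c_1,\dots,c_L$ be monomials in $z,\bar z$ of degree at least two. Suppose that $c_l((e^{-ie_jt}z_j)_j)=e^{-i\mu_lt}c_l(z)$ with distinct $\mu_l>0$. Let $f_l\in Y'$ satisfy $\cE(\mu_l)f_l\ne0$, and suppose that on a set $\cU\subset\C^J$
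\begin{equation}\label{lead}
\Big\|\cR(z)-\sum c_l(z)f_l\Big\|_{Y'}\le C|z|\sum|c_l(z)| .
\end{equation}
Let $u$ be a nonradiating solution with $z(t)\in\cU$ for all $t$. If $\e=\sup_t\|u(t)\|_{H^1}$ is small enough, then $r\equiv0$ and $c_l(z(t))\equiv0$ for all $l$.
\end{lemma}

\begin{proof}
Let $A=\sup_t\sum|c_l(z(t))|$. Since $H^1\subset L^{8/3}\cap L^4$, H\"older's inequality gives $\|N(u)-N(\Psi)\|_{Y'}\le C\e^2\|r\|_Y$.

The wave operators are complete and $\Psi(z(t))$ stays in a compact set. Hence $e^{itH}r(t)\wto0$ as $t\to\pm\infty$, and for both signs
\begin{equation}\label{two}
r(t)=-i\int_{\pm\infty}^te^{-i(t-s)H}P_c(F+\tilde F)(s)\,ds .
\end{equation}
The quantity $\sup_t\|r\|_Y$ is finite. So \eqref{disp} and \eqref{req} give $\|r\|_Y+|\rho|\le CA$. It follows that $|(\frac d{dt}+i\mu_l)c_l(z)|\le C\e A$, and therefore
\[
|c_l(z(t+s))-e^{-i\mu_ls}c_l(z(t))|\le CA\min(1,\e|s|).
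\]
Subtracting the two formulas \eqref{two}, we get for every $t$
\[
\Big\|\sum c_l(z(t))\cE(\mu_l)f_l\Big\|_Y\le CA\Big(\e+\int\min(1,\e|s|)\kappa(s)\,ds\Big).
\]
The functions $\cE(\mu_l)f_l$ are nonzero generalized eigenfunctions with distinct eigenvalues, so they are linearly independent. Thus $A\le o(1)A$ as $\e\to0$. Hence $A=0$, and then $r=0$.
\end{proof}

\subsection{An analytic profile for two bound states}

Define monomials of degree $d_k=|2k+1|$ by
\[
Z_k=z_1^{k+1}\bar z_0^{\,k}\quad(k\ge0),\qquad Z_k=z_0^{-k}\bar z_1^{\,-k-1}\quad(k<0).
\]

\begin{proposition}\label{prof}
Assume A0, A1 and \eqref{NT}. There is a profile with $\Psi(e^{i\theta}z)=e^{i\theta}\Psi(z)$ and $\Psi(0,n)=Q_{1,n}$ whose residual is a series
\begin{equation}\label{res}
\cR(z)=\sum_{k:\ \Om_k^0>0}\ \sum_{\gamma_0,\gamma_1\ge0}Z_k|z_0|^{2\gamma_0}|z_1|^{2\gamma_1}S_{k,\gamma},
\end{equation}
absolutely convergent in $Y'$ near $z=0$. If $\cE(\Om_k^0)S_{k,\gamma'}=0$ for all $\gamma'\le\gamma$ in the componentwise order, then $S_{k,\gamma}=0$.
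\end{proposition}

\begin{proof}
We have $Z_iZ_j\bar Z_l=Z_{i+j-l}\,\mu_{ijl}(|z_0|^2,|z_1|^2)$, where $\mu_{ijl}$ is a monomial. For $I\in\C^2$ with $|I_0|,|I_1|<\varrho^2$ and for $|\om-e|<\eta$, we solve
\begin{equation}\label{fix}
\Psi_k=\delta_{k,0}\phi_1+\delta_{k,-1}\phi_0-K_k(\om)G_k,\qquad
G_k=\lambda\sum_{i+j-l=k}\mu_{ijl}(I)\Psi_i\Psi_j\Psi_l .
\end{equation}
Use the norm $\|(\Psi_k)\|=\sum\varrho^{d_k}\|m_{k,1}\Psi_k\|_\infty$. For $k=i+j-l$ we have $\varrho^{d_k}|\mu_{ijl}|\le\varrho^{d_i+d_j+d_l}$. Subadditivity of the square root gives $m_{k,3}\le m_{i,1}m_{j,1}m_{l,1}$. Therefore
\begin{equation}\label{Gk}
\sum\varrho^{d_k}\|m_{k,3}G_k\|_\infty\le|\lambda|\,\|(\Psi_k)\|^3 .
\end{equation}
By Proposition \ref{left}(1), for small $\varrho$ the system \eqref{fix} is a contraction on a ball of radius $C\varrho$, uniformly in $(I,\om)$.

The iterates are holomorphic in $(I,\om)$ with values in $L^\infty$. Indeed, if this holds for one iterate, then by \eqref{Gk} each $G_k$ is locally bounded, hence holomorphic, in the frozen input space of $K_k$. Proposition \ref{left}(2) then gives it for the next iterate. So the limits $\Psi_k$ and $G_k$ are holomorphic. They are real for real parameters, and $\|\Psi_k\|_\cW\le C\jb k^C\varrho^{-d_k}$.

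Since $G_0=G_{-1}=0$ at $I=0$, the equations
\[
\om_1=e_1+(\phi_1,G_0),\qquad \om_0=e_0+(\phi_0,G_{-1})
\]
determine a holomorphic function $\om(I)$ with $\om(0)=e$, real for real $I$. Substitute it, and set $\Psi(z)=\sum Z_k\Psi_k(|z_0|^2,|z_1|^2)$. This is a profile, and
\[
\cR=\sum Z_kS_k(|z_0|^2,|z_1|^2),\qquad S_k=(H-\Om_k)\Psi_k+G_k .
\]
By Proposition \ref{left}(3) and the choice of $\om$, we have $S_k=0$ when $\Om_k^0<0$. Taylor expansion in $I$ gives \eqref{res}. In particular $\cR(0,n)=0$. Since also $(\phi_1,\Psi_0)=1$, we get $\Psi(0,n)=Q_{1,n}$.

For the last assertion fix $k$, and denote Taylor coefficients in $I$ by a subscript $\gamma$. Let $b_k=a(\sqrt k+3)$. Call $y$ \emph{fast} if $e^{t\jb x}y\in H^2$ for all $t<b_k$. By \eqref{Gk} and Cauchy's formula on arbitrarily small polydiscs, $e^{t|x|}G_{k,\gamma}\in L^2$ for $t<b_k$.

We show by induction on $\gamma$ that the hypothesis implies both that $S_{k,\gamma}=0$ and that $\Psi_{k,\gamma}$ is fast. We have
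\[
S_{k,\gamma}=(H-\Om_k^0)\Psi_{k,\gamma}-f,\qquad
f=\sum_{\gamma'<\gamma}\Om_{k,\gamma-\gamma'}\Psi_{k,\gamma'}-G_{k,\gamma}.
\]
Thus $\cE(\Om_k^0)f=0$. The lower coefficients are fast, so Proposition \ref{rellich} gives a fast $y$ with $(H-\Om_k^0)y=f$. Put $P(I)=\sum_{\gamma'<\gamma}I^{\gamma'}\Psi_{k,\gamma'}+I^\gamma y$. All Taylor coefficients of $(H-\Om_k)P+G_k$ of index $\le\gamma$ vanish. Apply the holomorphic operator $K_k(\om(I))$. By Proposition \ref{left}(4) and \eqref{fix}, the same coefficients of $P-\Psi_k$ vanish. Hence $\Psi_{k,\gamma}=y$ and $S_{k,\gamma}=0$.
\end{proof}

\section{Solutions with prescribed radiation}

In this section we prove Theorems \ref{crit} and \ref{main}. Fix $\xi\in H^1$ and let $w=e^{it\Delta}\xi$. For a solution $\psi$ of \eqref{nls} we always write $u=\psi-w$.

We use local well-posedness in $H^1$ and uniqueness in $L^\infty_tH^1$ \cite{K}. A sequence of solutions bounded in $H^1$ is equicontinuous in $H^{-1}$. So a subsequence converges weakly in $H^1$, locally uniformly in time, and the limit is a solution.

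If $u$ is bounded in $H^1$, then $(i\partial_t+\Delta)u=V\psi+N(\psi)$ is bounded in $L^1$. For Schwartz $f$ and any $s\in\R$ it follows that
\begin{equation}\label{weak}
\Big|\frac d{dt}\big(e^{i(t-s)\Delta}f,u(t)\big)\Big|\le C_f\jb{t-s}^{-3/2}.
\end{equation}

\begin{lemma}\label{cons}
Let $\mathcal K\subset H^1$ be compact and let $B>0$. There is a nonincreasing function $\e(t)$, tending to $0$ as $t\to\infty$, with the following property. If $\psi$ is a solution on $[t,T]$, $t\ge1$, with $\sup\|u\|_{H^1}\le B$ and $u(T)\in\mathcal K$, then
\[
|\cM(u(t))-\cM(u(T))|+|\cH(u(t))-\cH(u(T))|\le\e(t).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{weak} with $s=0$ over $[t,T]$, and use that $e^{iT\Delta}f\wto0$. This gives $(e^{it\Delta}f,u(t))\to0$ as $t\to\infty$, uniformly in $T$ and $\psi$. By density the same holds for $f\in H^{-1}$, in particular for $f=\xi$ and $f=\Delta\xi$. Also $\|w(t)\|_4\to0$. Therefore, uniformly,
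\[
\cM(\psi)=\cM(u(t))+\cM(\xi)+o(1),\qquad
\cH(\psi)=\cH(u(t))+\tfrac12\|\nabla\xi\|_2^2+o(1).
\]
The same relations hold at time $T$, and the left sides are conserved.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Fix a small $\delta>0$ as in the definition of isolation. If $d=d(u)\le\delta$, write $u=e^{i\theta}((1+h)Q+v_-+v_+)$, with $\theta=\arg(Q,u)$, $h$ real and $v_\pm\in X_\pm$. Then $d\sim|h|+\|v_-\|+\|v_+\|$, where norms are in $H^1$. Expanding the mass gives $|h|\le C|\cM(u)-\cM(Q)|+Cd^2$. Expanding $\cH-E\cM$ at its critical point $Q$, we find that its increment is at least $c\|v_+\|^2-C(\|v_-\|^2+h^2+d^3)$. Hence
\begin{equation}\label{coer}
c\,d(u)^2\le C\|\pi(u)\|^2+\cH(u)-\cH(Q)+C|\cM(u)-\cM(Q)| .
\end{equation}

The set $\{d\le\delta\}$ is weakly closed, and $\pi$ is weakly continuous on it. Let $y_j\wto y$ in this set. Then $\limsup\|y_j-y\|\le2\delta$. The Brezis--Lieb lemma and the inequality $\|f\|_4^4\le C\|f\|_2\|\nabla f\|_2^3$ give
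\begin{equation}\label{lsc}
\begin{aligned}
\cM(y_j)&=\cM(y)+\tfrac12\|y_j-y\|_2^2+o(1),\\
\cH(y_j)&\ge\cH(y)+\tfrac14\|\nabla(y_j-y)\|_2^2+o(1).
\end{aligned}
\end{equation}

The next lemma will both exclude returns to $\cO$ and give the final convergence.

\begin{lemma}\label{limit}
Let $\psi_j$ be solutions on $[a_j,b_j]$ with $d(u_j)\le\delta$. Let $s_j\in[a_j,b_j]$ satisfy $s_j\to\infty$ and
\[
\limsup\cM(u_j(s_j))\le\cM(Q),\qquad \limsup\cH(u_j(s_j))\le\cH(Q).
\]
Suppose that one of the following holds.

(i) $d(u_j(a_j))+d(u_j(b_j))\to0$.

(ii) Both for $t=a_j$ and for $t=b_j$, we have $|t-s_j|\to\infty$ and $e^{i(s_j-t)\Delta}u_j(t)\wto0$.

\noindent Then $d(u_j(s_j))\to0$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Since $w(s_j+t)\wto0$, the functions $u_j(s_j+\cdot)$ converge weakly to a solution $u_*$ of \eqref{nls} on the limiting interval. We have $d(u_*)\le\delta$. By \eqref{lsc}, $\cM(u_*)\le\cM(Q)$ and $\cH(u_*)\le\cH(Q)$.

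In case (ii), integrate \eqref{weak} with $s=s_j$ from $s_j+t$ to the endpoint on the same side of $s_j$. In the limit, $|(e^{it\Delta}f,u_*(t))|\le C_f\jb t^{-1/2}$. So $u_*$ is nonradiating, and $u_*(0)\in\cO$ because $Q$ is isolated.

In case (i), if both endpoints recede from $s_j$, then (ii) holds since $\cO$ is compact. Otherwise $u_*$ meets $\cO$ at a finite endpoint, and $u_*(0)\in\cO$ by uniqueness.

In all cases $u_*(0)$ has the mass and energy of $Q$. So \eqref{lsc} shows that $u_j(s_j)\to u_*(0)$ strongly.
\end{proof}

Let $D\subset X_-$ be a small closed ball about $0$, and put
\[
U(v)=(1-\|v\|_2^2/\|Q\|_2^2)^{1/2}Q+v,\qquad v\in D .
\]
Then $\pi(U(v))=v$, $d(U(v))<\delta/3$, $\cM(U(v))=\cM(Q)$ and $\cH(U(v))\le\cH(Q)-c\|v\|^2$.

Given $T>t_0\ge1$, let $\psi_v$ be the solution with $u_v(T)=U(v)$. Follow it backward, and consider
\[
q(v,t)=\max_{[t,T]}d(u_v)+\frac\delta3\,\frac{T-t}{T-t_0}.
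\]
This function is jointly continuous and strictly decreasing in $t$. It tends to infinity at a blow-up time. Let $t_v$ be the smallest $t\in[t_0,T]$ with $q(v,t)\le2\delta/3$. By strict monotonicity, $t_v$ is continuous in $v$. Moreover,
\begin{equation}\label{exit}
t_v>t_0\quad\text{implies}\quad\max_{[t_v,T]}d(u_v)\ge\delta/3 .
\end{equation}
For $t\in[t_v,T]$, Lemma \ref{cons} with $\mathcal K=U(D)$ gives
\begin{equation}\label{MH}
|\cM(u_v(t))-\cM(Q)|\le\e(t),\qquad \cH(u_v(t))\le\cH(Q)-c\|v\|^2+\e(t).
\end{equation}
Combined with \eqref{coer}, this yields
\begin{equation}\label{cone}
d(u_v(t))^2+\|v\|^2\le C\big(\|\pi(u_v(t))\|^2+\e(t_0)\big).
\end{equation}

Let $\beta\in X_-$ be small and $t_0$ large. By \eqref{cone}, the maps
\[
v\mapsto\pi\big(u_v(T+s(t_v-T))\big),\qquad 0\le s\le1,
\]
omit $\beta$ on $\partial D$. At $s=0$ the map is the identity. By Brouwer degree there is $v\in D$ with $\pi(u_v(t_v))=\beta$. (This is trivial if $X_-=0$.)

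We claim that $t_v=t_0$ for this $v$, provided that $\beta$ is small and $t_0$ is large, uniformly in $T$. Otherwise there is a sequence of counterexamples with $\beta\to0$ and $t_0\to\infty$. Along it, \eqref{cone} gives $d(u_v(t_v))\to0$ and $v\to0$, so $d(u_v(T))\to0$ as well. Lemma \ref{limit}(i) and \eqref{MH} then show that $\max_{[t_v,T]}d(u_v)\to0$. This contradicts \eqref{exit}.

Fix such $\beta$ and $t_0$, and take a weak limit along a sequence $T\to\infty$. We obtain a solution $\psi$ on $[t_0,\infty)$ with $d(u)\le\delta$ and $\pi(u(t_0))=\beta$. By \eqref{lsc} and \eqref{MH},
\[
\cM(u(t))\le\cM(Q)+\e(t),\qquad \cH(u(t))\le\cH(Q)+\e(t).
\]
Integrating \eqref{weak} over $[2s,T]$ before taking the limit, we also get $|(e^{is\Delta}f,u(2s))|\le C_fs^{-1/2}$. Thus, for any $s_j\to\infty$, Lemma \ref{limit}(ii) applies to $\psi$ on $[t_0,2s_j]$. Hence $d(u(t))\to0$, which is \eqref{admit}. \qed

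\subsection{Proof of Theorem \ref{main}}

Let $Q=Q_{1,n}$, and let $\Psi$ be the profile of Proposition \ref{prof}. There are two cases, and which of them occurs does not depend on $n$.

\medskip\noindent{\bf Case 1: $\cR\not\equiv0$.} The monomial of index $(k,\gamma)$ in \eqref{res} has modulus $|z_0|^p|z_1|^q$, where
\[
(p,q)=(k+2\gamma_0,\ k+1+2\gamma_1).
\]
Among the nonzero terms, take the lexicographically smallest pair $(p,q)$. Let $c_lf_l$ be the finitely many nonzero terms with this pair. They have distinct $k$, and hence distinct frequencies $\mu_l=\Om_k^0$. For each of them, minimality gives $S_{k,\gamma'}=0$ for $\gamma'<\gamma$. So $\cE(\mu_l)f_l\ne0$ by Proposition \ref{prof}.

The other terms sum to $O(|z_0|^p|z_1|^{q+1}+|z_0|^{p+1})$. Hence \eqref{lead} holds for small $z$ in $\cU=\{|z_0|\le|z_1|^{q+1}\}$.

Let $n$ be small, and let $\delta$ be small in terms of $n$. A nonradiating solution with $d\le\delta$ has $z(t)\in\cU$ and $z_1\ne0$. By Lemma \ref{rigid}, $r=0$ and $z_0=0$. So its values have the form $e^{i\theta}Q_{1,n'}$. Along the branch, $\cM$ increases strictly and $\cH$ decreases strictly, because $d\cH=E\,d\cM$. The inequalities $\cM\le\cM(Q)$ and $\cH\le\cH(Q)$ therefore force $n'=n$. Thus $Q$ is isolated, and Theorem \ref{crit} applies.

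\medskip\noindent{\bf Case 2: $\cR\equiv0$.} We first show that, for $\delta\ll n^3$,
\begin{equation}\label{level}
d(\Psi(z))\le2\delta,\ \ \cM(\Psi(z))=\cM(Q),\ \ \cH(\Psi(z))=\cH(Q)\quad\Longrightarrow\quad\Psi(z)\in\cO .
\end{equation}
After a phase rotation, $z=(z_0,n+h)$ with $h$ real and $\ell=|z_0|+|h|\le n^3$. Then $\Psi(z)-Q=z_0\phi_0+h\phi_1+O(n^2\ell)$. The increments of $\cM$ and of $\cH-E\cM$ are, respectively,
\[
nh+O(n^3\ell)\qquad\text{and}\qquad\tfrac12(e_0-e_1)|z_0|^2+O(n^2\ell^2).
\]
For small $n$ they both vanish only if $\ell=0$. This proves \eqref{level}.

Let $\psi_T$ be the solution with $u(T)=Q$, and suppose that $d(u)\le\delta$ on $[t,T]$. We use \eqref{req} with $g=Vw+N(u+w)-N(u)$ and $r(T)=0$. The H\"older and Sobolev inequalities give
\[
\|f_1f_2f_3\|_{W^{1,6/5}}\le C\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_{W^{1,6}} .
\]
Since $\cR=0$, it follows that
\[
\|F+\tilde F\|_{W^{1,6/5}}\le Cn^2\|r\|_{W^{1,6}}+C_\xi\|w\|_{W^{1,6}},
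\]
where $C$ is independent of $\xi$. The Strichartz norms of $r$ on $[t,T]$ are finite by the local theory. For small $n$, the endpoint Strichartz estimate therefore gives
\[
\|r\|_{L^\infty(t,T;H^1)}+\|r\|_{L^2(t,T;W^{1,6})}\le C_\xi\|w\|_{L^2(t,\infty;W^{1,6})} .
\]
The right side tends to $0$ as $t\to\infty$. By Lemma \ref{cons}, the mass and energy of $\Psi(z(t))$ then tend to those of $Q$, uniformly in $T$. By \eqref{level} and compactness in $z$, we obtain $d(u(t))\le\e_1(t)$, where $\e_1(t)\to0$ does not depend on $T$.

Choose $t_0$ with $\e_1<\delta$ on $[t_0,\infty)$. By continuity, $\psi_T$ exists on $[t_0,T]$ and satisfies $d(u(t))\le\e_1(t)$ there. A weak limit as $T\to\infty$ satisfies the same bound on $[t_0,\infty)$. This gives \eqref{admit}, and Theorem \ref{main} is proved. \qed

\section{Appendix: Several bound states}

Here we prove Theorem \ref{many}. We first recall the refined profile of Cuccagna and Maeda \cite[Section 1]{CM2}.

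Consider the vectors $\mathbf m\in\Z^J$ with $\sum m_j=1$ and $\mathbf m\cdot e>0$. Let $\mathbf R$ be the finite set of those for which $(|m_j|)_j$ is minimal in the componentwise order. Let $z^{\mathbf m}$ be the product of the factors $z_j^{m_j}$ for $m_j\ge0$ and $\bar z_j^{\,|m_j|}$ for $m_j<0$. Under the hypotheses of Theorem \ref{many}, they construct a profile and, by an explicit recursion, functions $G_{\mathbf m}\in\cW$ such that
\[
\Big\|\cR(z)-\sum_{\mathbf m\in\mathbf R}z^{\mathbf m}G_{\mathbf m}\Big\|_\cW\le C|z|^2\sum_{\mathbf m\in\mathbf R}|z^{\mathbf m}| .
\]
On the coordinate axes the profile gives the bound states $e^{i\theta}Q_{m,n}$. Their golden rule asks that the distorted Fourier transform of $G_{\mathbf m}$ not vanish identically on the sphere of radius $\sqrt{\mathbf m\cdot e}$. In our notation this reads
\begin{equation}\label{FGR}
\cE(\mathbf m\cdot e)G_{\mathbf m}\ne0\qquad\text{for all }\mathbf m\in\mathbf R .
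\end{equation}

The frequencies $\mathbf m\cdot e$ are distinct, so Lemma \ref{rigid} applies with $\cU$ a ball. A small nonradiating solution therefore has $r=0$ and $z^{\mathbf m}=0$ for all $\mathbf m\in\mathbf R$.

For $j<l$, let $k$ be the least positive integer with $(k+1)e_l-ke_j>0$. Then $z_l^{k+1}\bar z_j^{\,k}$ is one of these monomials. So at most one coordinate of $z$ is nonzero at any time. A nonradiating solution near the orbit of $Q_{m,n}$ thus lies on the $m$-th branch. As in Case 1 above, $Q_{m,n}$ is isolated, and Theorem \ref{crit} completes the proof. \qed

\end{document}
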